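\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\incons}{\mathrm{incons}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

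\title{Constant Degree Direct Product Testers via Concentration of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Lifshitz and Minzer, and independently Dikstein, Dinur and Lubotzky, proved that for every $\delta>0$ there are high dimensional expanders of bounded degree on which the $2$-query direct product test has soundness $\delta$. The known proofs reduce the problem to the coboundary expansion of a graph on $r$-faces, and then bound that expansion by a subexponential function of $r$. We give a short proof that uses neither step.

Using concentration of measure, we attach lists of labelings to all but a superpolynomially small fraction of the top faces, in such a way that the lists of nearby faces match. Since the error is so small, we can afford any loss that is polynomial in the dimension. On a coset complex of $\SL_N$, one commutator calculation then provides both the local and the global input needed to glue the lists together.
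\end{abstract}

\section{Introduction}
This paper gives a new proof that direct product testers with constant degree and small soundness exist. The statement was conjectured by Dinur and Kaufman~\cite{DK}, and proved in~\cite{BLM} and~\cite{DDL}. Our proof relies on four standard facts, stated in Section~\ref{sec:facts}, and is otherwise self-contained.

\subsection{Direct Product Testers via High Dimensional Expanders}
The direct product encoding of a function $f\colon[n]\to\{0,1\}$ records the restrictions of $f$ to a family of $k$-element sets. Goldreich and Safra~\cite{GS} asked whether such an encoding can be tested with few queries. For the family of all $k$-sets, two queries suffice even for tables that pass with a small probability~\cite{DG,IKW}, but the encoding has length about $n^k$. High dimensional expanders give families of linear size.

We use the conventions of~\cite{BLM}. For a simplicial complex $X$, the set of faces with $i$ vertices is $X(i)$, and $X$ is $d$-dimensional if all its maximal (or top) faces have $d$ vertices. Its degree is the largest number of faces that share a vertex. The distribution $\mu_i$ picks a uniform top face and then a uniform $i$-subset of it. The link of a face $I$ has an underlying graph, in which $\{u,v\}$ is weighted by the number of top faces containing $I\cup\{u,v\}$. We call $X$ a \emph{$\gamma$ one-sided local spectral expander} if for all faces with $|I|\leq d-2$, the random walk on this graph has second eigenvalue at most $\gamma$.

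A \emph{table} $F$ assigns a labeling $F[A]\in\{0,1\}^A$ to each $A\in X(k)$. The \emph{canonical tester} runs as follows.
\begin{enumerate}
\item Pick a uniform top face $D$ and a uniform subset $I\subseteq D$ of size $\lfloor\sqrt k\rfloor$.
\item Pick $k$-sets $A,A'$ with $I\subseteq A,A'\subseteq D$, uniformly and independently.
\item Accept if $F[A]|_I=F[A']|_I$.
\end{enumerate}

\subsection{Main Result}
We prove the main theorem of~\cite{BLM}. Below, $\dist$ is the relative Hamming distance.

\begin{theorem}\label{thm:main}
For all $\delta,\eps,\gamma\in(0,1)$ there is $k_0=k_0(\delta,\eps)$ such that for every sufficiently large $d$, some $\Delta$ has the following property. For infinitely many $n$ there is a $d$-dimensional complex $X$ such that:
\begin{enumerate}
\item $X$ has $n$ vertices and is a $\gamma$ one-sided local spectral expander.
\item If $k_0\leq k\leq d^{1/3}$ and a table $F$ on $X(k)$ passes the canonical tester with probability at least $\delta$, then some $f\colon X(1)\to\{0,1\}$ satisfies
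\[
\Pr_{A\sim\mu_k}\big[\dist(F[A],f|_A)\leq\eps\big]\geq \delta^3/10^5.
\]
\item The degree of $X$ is at most $\Delta$.
\end{enumerate}
\end{theorem}

The second item spells out what is called soundness $\delta$ in~\cite{BLM}, where $d$ is taken to be sufficiently large in terms of $k$. Some upper bound on $k$ is needed, since for $k=d$ every table passes.

\subsection{UG Coboundary Expansion and Earlier Proofs}
The earlier proofs of Theorem~\ref{thm:main} start from a reduction due to Bafna and Minzer~\cite{BM} and to Dikstein and Dinur~\cite{DDcovers}. The reduction turns a table into a nearly consistent Unique-Games instance on a graph whose vertices are the $r$-faces of $X$. To solve this instance one needs that graph to be a coboundary expander with constant $2^{o(r)}$, a property known as UG or swap coboundary expansion~\cite{DDswap}. This in turn takes a bound for the links, a local to global theorem~\cite{DDcosys}, and a proof that the first cohomology vanishes.

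The papers~\cite{BLM,DDL} carry this out for quotients of symplectic buildings, using the congruence subgroup property. O'Donnell and Singer~\cite{OS} do so for the elementary complexes of Kaufman and Oppenheim~\cite{KO}, whose cohomology was shown to vanish by Kaufman, Oppenheim and Weinberger~\cite{KOW}. Dikstein, Oppenheim and Valentiner-Branth~\cite{DOV} recently obtained a constant that is polynomial in $r$, for the complexes from which we also start. (They also report a recent PCP construction that avoids swap coboundary expansion by working in a fixed dimension.) Hopkins and Ray~\cite{HR} give a simpler complex, whose degree is subpolynomial but unbounded.

Our proof does not use the reduction or the graph on $r$-faces. It needs no induction on $r$ and no bound that is independent of the dimension. In exchange, it says nothing about swap coboundary expansion.

\subsection{Our Techniques}
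We take a $2d$-partite coset complex of $\SL_{2d}(\F_Q)$ and let $X$ be its restriction to the odd colors. The even colors are auxiliary. Once they are fixed, the vertices of a top face of $X$ become independent, and we use this repeatedly. The argument has three steps.
\begin{enumerate}
\item \textbf{Lists from concentration.} For a top face $D$, count how many pairwise far labelings of $D$ can each agree with $F$ on a noticeable fraction of the $k$-subsets. The count is a bounded integer. It does not drop when we change a few vertices of $D$, provided that we relax the thresholds slightly. By concentration and the pigeonhole principle, for suitable thresholds it takes a single value $m$ on all but a $2\exp(-d^{0.1})$ fraction of the top faces. The lists of nearby faces then match in a unique way.

\item \textbf{Ordering the lists.} Multiplying by an elementary matrix near the diagonal moves a top face to a nearby one, and the matchings approximately obey the Steinberg relations among such matrices. A commutator calculation (Lemma~\ref{lem:double}) propagates the relations away from the diagonal with a $\poly(d)$ loss. Its approximate form gives coboundary expansion of links, and its exact form gives vanishing cohomology. A correction argument on just four colors joins the two, and lets us order all lists consistently.

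\item \textbf{Decoding.} For a noticeable fraction of the fixings of the even colors, the direct product theorem for product spaces gives a local function. Each local function follows one position in the ordered lists, and the majority vote over a popular position is the desired $f$.
\end{enumerate}

The first step, and the resulting simplification of the second, are the main new points. Many ingredients come from earlier work. Passing from a table to lists and matchings is the plan of~\cite{BM,DDcovers}; see also~\cite{GK,DM}. Concentration on high dimensional expanders is studied in much greater generality in~\cite{DH}. Section~\ref{sec:base} is a short version of the argument of~\cite{IKW}. Commutator calculations like ours are classical for Steinberg groups~\cite{KM,BD}, and their use for coboundary expansion is due to~\cite{KOcob}. The use of $p$-torsion to rule out covers is from~\cite{KOW}. The correction argument is the local minimality method of~\cite{KKL,EK,DDcosys}.

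\section{Preliminaries}\label{sec:prelim}
\paragraph{Notations:} we write $[x,y]=xyx^{-1}y^{-1}$. Throughout, $d\geq50$ and $N=2d$, and $\poly(N)$ stands for a quantity bounded by $N^C$ with $C$ an absolute constant. Two functions on a finite set are \emph{$\xi$-close} if they differ on at most a $\xi$ fraction of it.

\subsection{Standard Facts}\label{sec:facts}
\begin{fact}[Trickling down~\cite{Opp}]\label{fact:trickle}
Suppose that in an $N$-dimensional complex, the links of all faces of size at most $N-2$ are connected, and the links of faces of size $N-2$ have second eigenvalue at most $\gamma<1/N$. Then the complex is a $\gamma/(1-N\gamma)$ one-sided local spectral expander.
\end{fact}

\begin{fact}[Colored walks~\cite{DD19,GLL}]\label{fact:color}
For all $N$ and $\lambda>0$ there is $\gamma>0$ such that the following holds. Let $y$ be a uniform top face of an $N$-partite $\gamma$ one-sided local spectral expander, and let $S,T$ be disjoint sets of colors. Then the weighted bipartite graph given by the pair $(y_S,y_T)$ has second singular value at most $\lambda$.
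\end{fact}

\begin{fact}[Bounded differences~\cite{McD}]\label{fact:mcd}
If a function $\phi$ of $d$ independent variables changes by at most $b$ when one variable is changed, then $\Pr[\phi\leq\E\phi-a]\leq\exp(-2a^2/(db^2))$ for all $a>0$.
\end{fact}

\begin{fact}[Steinberg's presentation~{\cite[\S6]{Ste}}, {\cite[\S9]{Mil}}]\label{fact:steinberg}
For $N\geq5$ and a finite field $\F$, the group $\SL_N(\F)$ is presented by the generators $y_{uv}(b)=I+bE_{uv}$, for $u\neq v$ and $b\in\F$, and the relations
\begin{gather*}
y_{uv}(b)y_{uv}(b')=y_{uv}(b+b'),\qquad
[y_{uv}(b),y_{u'v'}(b')]=1\ \text{ if }v\neq u',\ u\neq v',\\
[y_{uv}(b),y_{vw}(b')]=y_{uw}(bb')\ \text{ if }u\neq w.
\end{gather*}
\end{fact}

\subsection{The Coset Complex}\label{sec:complex}
We start from the variant of the construction of~\cite{KO} that appears in~\cite{GV}. Let $p$ be a prime, let $Q$ be a power of $p$, and let $t$ generate $\F_Q^\times$. Put $G=\SL_N(\F_Q)$, with rows and columns indexed by $\Z_N$. The elements of $\Z_N$ are called \emph{colors}, and all congruences are modulo $N$.

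A \emph{root} is a pair of integers $i<j$ with $i\not\equiv j$, where we identify $(i,j)$ with $(i+N,j+N)$. Its \emph{height} is $j-i$. It \emph{crosses} the colors $i+1,\ldots,j$ and \emph{avoids} all others. For $a\in\F_p$ let
\[
e_{ij}(a)=I+a\,t^{\lfloor j/N\rfloor-\lfloor i/N\rfloor}E_{ij}.
\]
Matrix multiplication gives
\begin{align}
e_{ij}(a)e_{ij}(b)&=e_{ij}(a+b),\tag{R1}\\
[e_{ij}(a),e_{i'j'}(b)]&=1&&\text{if $j\not\equiv i'$ and $i\not\equiv j'$},\tag{R2}\\
[e_{ij}(a),e_{jl}(b)]&=e_{il}(ab)&&\text{if $i\not\equiv l$}.\tag{R3}
\end{align}
Let $H_c=\{e_{c-1,c}(a):a\in\F_p\}$. For $S\subseteq\Z_N$, let $K_S$ be the group generated by all $H_c$ with $c\notin S$. By (R3), $K_\emptyset$ contains every $e_{ij}(a)$. As $t\,\F_p[t]=\F_Q$, it contains all elementary matrices, so $K_\emptyset=G$.

The roots avoiding $c$ are the pairs $c\leq i<j<c+N$, and $K_c=K_{\{c\}}$ is a copy of the group of upper unitriangular $N\times N$ matrices over $\F_p$. Each $u\in K_c$ has a unique \emph{column form}: a product of factors $e_{ij}(u_{ij})$, one for each root avoiding $c$, ordered by decreasing $j$ and then by $i$. For $S\ni c$, the group $K_S$ is the block diagonal subgroup in which $u_{ij}=0$ whenever $(i,j)$ crosses a color of $S$. Distinct roots of height less than $N$ occupy distinct matrix entries, so $K_S=\bigcap_{c\in S}K_c$.

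For $g\in G$ let $g_c$ be the coset $gK_c$, viewed as a vertex of color $c$. The tuple $g_S=(g_c)_{c\in S}$ carries the same information as the coset $gK_S$. Let $\widehat X$ be the $N$-partite complex with top faces $g_{\Z_N}$. Writing $\odd$ and $\even$ for the sets of odd and even colors, put
\[
D(g)=g_{\odd},\qquad z(g)=g_{\even}.
\]
\emph{Our complex $X$ is the one whose top faces are the $D(g)$.} It is $d$-dimensional, has $d|G|/p^{\binom N2}$ vertices, and has degree at most $2^dp^{\binom N2}$. From now on $g$ is uniform in $G$ unless we say otherwise, so that $D=D(g)$ is a uniform top face of $X$.

\subsection{Properties of the Complex}
\begin{lemma}\label{lem:spectral}
Let $\lambda>0$ and let $p$ be sufficiently large in terms of $d$ and $\lambda$. For all $S,T\subseteq\Z_N$ and real functions $\phi(g_S)$, $\psi(g_T)$, conditioned on any value of $g_{S\cap T}$ we have $|\mathrm{Cov}(\phi,\psi)|\leq\lambda\sqrt{\mathrm{Var}(\phi)\mathrm{Var}(\psi)}$. Consequently,
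\begin{equation}\label{eq:sample}
\big\|\E[\phi\mid g_T]-\E[\phi\mid g_{S\cap T}]\big\|_2\leq\lambda\|\phi\|_2,
\end{equation}
and $X$ is a $\lambda$ one-sided local spectral expander.
\end{lemma}
\begin{proof}
The top faces of $\widehat X$ that contain $g_S$ correspond to $gK_S$. The generators of $K_S$ change one vertex at a time, so the links are connected. If $S$ misses exactly two colors $c,c'$, then either $H_c,H_{c'}$ commute and the link is a complete bipartite graph, or they generate a Heisenberg group and the link is the incidence graph of points and non-vertical lines in $\F_p^2$. In both cases the second eigenvalue is at most $p^{-1/2}$. The covariance bound follows from Fact~\ref{fact:trickle} and Fact~\ref{fact:color}, applied in the link of $g_{S\cap T}$. Taking $\psi=\E[\phi\mid g_T]$ gives~\eqref{eq:sample}.

In a link of $X$, an edge is sampled by choosing two distinct colors uniformly. Mean zero functions that depend only on the color have a negative eigenvalue. On functions with mean zero in each color, the quadratic form of the walk is at most $\lambda$ times the squared norm, by the covariance bound.
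\end{proof}

From now on $\lambda$ denotes the parameter in Lemma~\ref{lem:spectral}.

\begin{lemma}\label{lem:invariant}
Let $S\neq\emptyset$, and let $\psi$ be a function on a union $\Omega$ of cosets of $K_S$. If $\Pr_{g\in\Omega}[\psi(ge)\neq\psi(g)]\leq\xi$ for all $c\notin S$ and $e\in H_c$, then $\psi$ is $\poly(N)\xi$-close to a function of $g_S$.
\end{lemma}
\begin{proof}
Splitting a root in half repeatedly with (R3) writes each factor of a column form as a word of length $O(N^2)$. Thus every $u\in K_S$ is a word of length $O(N^4)$ in these elements $e$, and $\Pr_g[\psi(gu)\neq\psi(g)]\leq O(N^4)\xi$. Average over $u$, and take the most common value of $\psi$ on each coset.
\end{proof}

Since $K_{\even}$ is the direct product of the groups $H_c$ with $c$ odd, we have the following product structure. \emph{Conditioned on $z=z(g)$, the $d$ vertices of $D$ are independent, and the one of color $c$ is uniform in a set $V_c(z)$ of size $p$.} Say that two top faces of $X$ are \emph{nearby} if they differ in at most $d^{0.6}$ colors.

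\begin{lemma}\label{lem:conc}
Let $d$ be large, $\xi=\exp(-d^{0.1})$ and $\lambda\leq\xi$. If $\cA,\cB\subseteq X(d)$ both have measure at least $\xi$, then some $D\in\cA$ and $D'\in\cB$ are nearby.
\end{lemma}
\begin{proof}
By~\eqref{eq:sample} and Chebyshev's inequality, $\Pr[\cA\mid z]\geq\xi/2$ for all but a $4\lambda^2/\xi<1/2$ fraction of the $z$, and likewise for $\cB$. Fix a $z$ that works for both. On the product space given by $z$, let $\phi$ be the number of colors one must change to reach $\cA$. If the lemma fails, then $|\phi-\E\phi|\geq d^{0.6}/2$, with a fixed sign, on all of $\cA$ or on all of $\cB$. By Fact~\ref{fact:mcd} that set has conditional measure at most $\exp(-d^{0.2}/2)<\xi/2$, a contradiction.
\end{proof}

\section{The Base Case: Product Spaces}\label{sec:base}
We need the direct product theorem of~\cite{DG,IKW} only in a qualitative form, which has a short proof. For $h\colon V\to\{0,1\}$ and $x\in V^k$, write $h(x)=(h(x_1),\ldots,h(x_k))$.

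\begin{lemma}\label{lem:dense}
For all $\delta,\eps>0$ and all sufficiently large $k$, the following holds with $s=\lfloor\sqrt k\rfloor$. Let $V$ be a finite set, and let $\Phi\colon V^k\to\{0,1\}^k$ commute with permutations of the coordinates. Suppose that $\Phi(x)_{[s]}=\Phi(x')_{[s]}$ with probability at least $\delta$, where $x,x'$ are uniform subject to $x_{[s]}=x'_{[s]}$. Then some $h\colon V\to\{0,1\}$ satisfies $\Pr_x[\dist(\Phi(x),h(x))\leq\eps]\geq\delta^3/200$.
\end{lemma}
\begin{proof}
Let $r=\lfloor s/2\rfloor$ and $\tau=\delta/8$. All $o(1)$ terms tend to $0$ with $k$, uniformly in $V$ and $\Phi$. For $u\in V^j$ and $\sigma\in\{0,1\}^j$, put $w(u,\sigma)=\Pr[\Phi(x)_{[j]}=\sigma\mid x_{[j]}=u]$. For $u\in V^r$, call $\sigma$ \emph{popular} for $u$ if $w(u,\sigma)\geq\tau$. Each $u$ has at most $1/\tau$ popular strings. Let $h_{u,\sigma}(v)$ be a bit $b$ that maximizes $w(uv,\sigma b)$. A set $J$ of $r$ coordinates is popular for $x$ if $\Phi(x)_J$ is popular for $x_J$, and we write $h_{x,J}=h_{x_J,\Phi(x)_J}$.

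\paragraph{A popular set predicts the other coordinates:} if two random tuples share their first $r+1$ coordinates, then by symmetry, the probability that their labels agree on $[r]$ and differ at $r+1$ is at most $1/(r+1)$. That is, $\E_{u,v}\sum_\sigma 2w(uv,\sigma0)w(uv,\sigma1)\leq1/(r+1)$. By Cauchy--Schwarz,
\[
\Pr\big[[r]\text{ is popular and }\Phi(x)_{r+1}\neq h_{x,[r]}(x_{r+1})\big]
=\E_{u,v}\sum_{\sigma\text{ popular}}\min_b w(uv,\sigma b)\leq\frac1{\sqrt{\tau(r+1)}}.
\]
By symmetry and Markov's inequality, for each $J$,
\begin{equation}\label{eq:predict}
\Pr\big[J\text{ is popular for $x$ and }\dist(\Phi(x),h_{x,J}(x))>\eps/4\big]=o(1).
\end{equation}

\paragraph{Two sets are often popular together:} let $J_1=[r]$ and $J_2=[2r]\setminus[r]$. Fix $x_{J_1}=u$ and a string $\sigma$. Let $\phi$ be the indicator of $\Phi(x)_{J_1}=\sigma$, whose mean is $w=w(u,\sigma)$. The other coordinates contain $s$ disjoint blocks of size $s-r$, one of which is $[s]\setminus J_1$. The conditional expectations of $\phi-w$ on these blocks are orthogonal and have equal norms. By Bessel's inequality, $\E\big[\E[\phi\mid x_{[s]}]^2\big]\leq w^2+w/s$. Summing over the unpopular $\sigma$, the probability that $\Phi(x)_{[s]}=\Phi(x')_{[s]}$ while $J_1$ is unpopular is at most $\tau+1/s$. The same holds for $J_2$. So both sets are popular for $x$ with probability at least $\delta-2\tau-2/s\geq\delta/2$.

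\paragraph{Decoupling:} obtain $y$ from $x$ by resampling every coordinate outside $J_2$. With probability at least $\tau\delta/2$, both sets are popular for $x$ and $\Phi(y)_{J_2}=\Phi(x)_{J_2}$. In this case put $h_1=h_{x,J_1}$ and $h_2=h_{x,J_2}=h_{y,J_2}$. Discarding an event of probability $o(1)$, we get from~\eqref{eq:predict} that
\[
\dist(h_1(x),h_2(x))\leq\eps/2\qquad\text{and}\qquad\dist(\Phi(y),h_2(y))\leq\eps/4.
\]
Given $x_{[2r]}$ there are at most $\tau^{-2}$ candidates for the pair $(h_1,h_2)$. By Chebyshev's inequality and a union bound, we may discard another $o(1)$ and assume that $\dist(h_1(y),h_2(y))\leq\dist(h_1(x),h_2(x))+\eps/4$. Then $\dist(\Phi(y),h_1(y))\leq\eps$. Finally, $y$ is independent of $u=x_{J_1}$, and $h_1$ is one of at most $1/\tau$ functions determined by $u$. Hence one fixed function is $\eps$-close to $\Phi(y)$ with probability at least $\tau^2\delta/2-o(1)\geq\delta^3/200$.
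\end{proof}

\section{A Local to Global Theorem for the Steinberg Relations}\label{sec:stab}
This section does not involve the table $F$, and in it $k$ is an ordinary index. Fix an integer $m\geq1$.

Let $H\leq G$ and let $\Omega\subseteq G$ be a union of cosets $gH$. A \emph{lift} of $h\in H$ is a pair $(\pi,h)$ with $\pi\colon\Omega\to S_m$. One should think of $\pi(g)$ as a matching between lists of size $m$ at $gh$ and at $g$. Lifts form a group under
\[
(\pi,h)(\pi',h')=\big(g\mapsto\pi(g)\pi'(gh),\ hh'\big).
\]
The distance between two lifts $(\pi,h)$ and $(\pi',h)$ of the same element is $\Pr_{g\in\Omega}[\pi(g)\neq\pi'(g)]$. It is preserved by left and right multiplication, so errors add up when we substitute into a word. Every $\theta\colon\Omega\to S_m$ defines a homomorphism
\[
h\mapsto h^\theta=\big(g\mapsto\theta(g)^{-1}\theta(gh),\ h\big).
\]

\begin{definition}
A \emph{$\xi$-system} on a set of roots is a choice of lifts $x_{ij}(a)$ of $e_{ij}(a)$, for these roots and all $a\in\F_p$, such that each instance of (R1)--(R3) involving only these roots holds up to distance $\xi$. A function $\theta$ \emph{explains} the system up to $\xi'$ if every $x_{ij}(a)$ is within distance $\xi'$ of $e_{ij}(a)^\theta$. A root is \emph{short} if its height is at most $20$.
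\end{definition}

\begin{theorem}\label{thm:stab}
There is an absolute constant $C$ such that if $p>m$ and $\lambda,\xi\leq N^{-C}$, then every $\xi$-system on the short roots, with $\Omega=G$, is explained up to $N^C\xi$ by some $\theta\colon G\to S_m$.
\end{theorem}

\subsection{From Short Roots to Long Roots}
\begin{lemma}\label{lem:double}
Let $\cR$ be the set of all roots, or of all roots that avoid a fixed color, and let $h\geq20$. A $\xi$-system on the roots in $\cR$ of height at most $h$ extends to an $O(\xi)$-system on those of height at most $3h/2$.
\end{lemma}
\begin{proof}
Write $\approx$ for distance $O(\xi)$. Suppose that group elements $x,y,z$, $u=[x,y]$ and $w=[y,z]$ satisfy $[x,z]=[u,w]=[w,z]=1$. Then
\[
xwx^{-1}=[uy,z]=uwu^{-1}[u,z]=w[u,z],
\]
and $w$ commutes with $[u,z]$, so $[x,w]=[u,z]$. This derivation makes $O(1)$ substitutions, so it remains valid with $\approx$ in place of equality. For pairwise incongruent $i<j<k<l$ it gives
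\begin{equation}\label{eq:assoc}
[x_{ij}(a),x_{jl}(bc)]\approx[x_{ik}(ab),x_{kl}(c)],
\end{equation}
whenever we know (R2) for the roots involved and (R3) for the triples $i<j<k$ and $j<k<l$.

Call a root in $\cR$ \emph{old} if its height is at most $h$, and \emph{new} if its height lies in $(h,3h/2]$. A \emph{cut} of a new root $(i,l)$ is an integer $j\in[l-h,i+h]$ with $j\not\equiv i,l$, so that $(i,j)$ and $(j,l)$ are old. This interval has length at least $10$, so there are at least $8$ pairwise incongruent cuts.

\paragraph{Defining the new lifts:} for a cut $j$, put $y_j(a,b)=[x_{ij}(a),x_{jl}(b)]$. If $j<k$ are incongruent cuts, then~\eqref{eq:assoc} involves only old roots and reads $y_j(a,bc)\approx y_k(ab,c)$. Hence
\[
y_j(a,b)\approx y_k(ab,1)\approx y_j(1,ab)\approx y_k(a,b).
\]
Congruent cuts can be compared through a third one. So up to $\approx$, the lift $y_j(a,b)$ depends only on $ab$. Fix one cut $j_0$ of each new root and define $x_{il}(a)=y_{j_0}(a,1)$. Then (R3) holds for $i<j<l$ whenever $j$ is a cut.

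\paragraph{Relation (R2):} take two roots that satisfy the hypothesis of (R2). If the first is new, cut it at a point that is incongruent to both ends of the second. Each of the two pieces satisfies the hypothesis with the second root, and it is enough to prove (R2) for the pieces. Doing the same to the second root leaves only pairs of old roots.

\paragraph{Relation (R1):} let $j$ be a cut of $(i,l)$. Apply $[xx',y]=x[x',y]x^{-1}[x,y]$ to $x=x_{ij}(b)$, $x'=x_{ij}(a)$ and $y=x_{jl}(1)$. As $x$ approximately commutes with $x_{il}(a)$ by (R2), we get $x_{il}(a+b)\approx x_{il}(a)x_{il}(b)$.

\paragraph{Relation (R3):} it remains to treat $i<j<l$ where $(i,l)$ is new and $j$ is not a cut. Choose a cut $k\not\equiv j$. If $j<l-h$, then $j<k$, the root $(i,k)$ is old, and $k$ is also a cut of $(j,l)$. So~\eqref{eq:assoc} applies, and $[x_{ij}(a),x_{jl}(b)]\approx y_k(ab,1)\approx x_{il}(ab)$. If $j>i+h$, then $k<j$, the root $(k,l)$ is old, and $k$ is a cut of $(i,j)$. Now~\eqref{eq:assoc} for $i<k<j<l$ gives $[x_{ij}(a),x_{jl}(b)]\approx y_k(1,ab)\approx x_{il}(ab)$.
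\end{proof}

\subsection{Approximate Systems on Links}
\begin{lemma}\label{lem:link}
Let $\Omega$ be a union of cosets of $K_c$. Every $\xi$-system on the short roots avoiding $c$ is explained up to $\poly(N)\xi$ by some $\theta\colon\Omega\to S_m$.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:double} $O(\log N)$ times, extend the system to a $\poly(N)\xi$-system on all roots avoiding $c$. For $u\in K_c$, let $\sigma(u)=(\pi_u,u)$ be the column form of $u$ with each $e_{ij}$ replaced by $x_{ij}$.

We claim that $x_{ij}(a)\sigma(u)$ is within $\poly(N)\xi$ of $\sigma(e_{ij}(a)u)$. Move $x_{ij}(a)$ rightwards through $\sigma(u)$. In a column $l>j$, it commutes with all factors except $x_{jl}(u_{jl})$. Passing that factor creates $x_{il}(au_{jl})$, which merges into its column by (R2) and (R1). At column $j$, the factor $x_{ij}(a)$ itself merges. After $O(N^2)$ uses of the relations we reach a word in column form, which is $\sigma(e_{ij}(a)u)$ by uniqueness.

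Choose a random base point in each coset, and set $\theta(g)=\pi_u(g)^{-1}$, where $gu$ is the base point of $gK_c$. Let $x_{ij}(a)=(\pi,e)$, and write $u=eu'$, so that $\theta(ge)=\pi_{u'}(ge)^{-1}$. If $x_{ij}(a)\sigma(u')$ and $\sigma(eu')$ agree at $g$, then $\pi(g)=\theta(g)^{-1}\theta(ge)$. As $u'$ is independent of $g$, the expected distance between $x_{ij}(a)$ and $e_{ij}(a)^\theta$ is at most $\poly(N)\xi$.

There are at most $20N$ short roots, so we can fix the base points such that for each short root the distance is at most $\poly(N)\xi$ on average over $a$. To get the bound for every $a$, compare $x_{ij}(a)$ with $x_{ij}(b)x_{ij}(a-b)$ and average over $b$.
\end{proof}

\subsection{Vanishing Cohomology}
\begin{lemma}\label{lem:exact}
If $p>m$, then every $0$-system on the short roots, with $\Omega=G$, is explained exactly by some $\theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:double}, the system extends to a $0$-system on all roots. For distinct $u,v\in\Z_N$, let $U_{uv}$ be the group generated by the $x_{ij}(a)$ with $i\equiv u$ and $j\equiv v$. It is Abelian of exponent $p$, by (R1) and (R2). The projection $(\pi,h)\mapsto h$ maps it onto $\{I+bE_{uv}:b\in\F_Q\}$, because $t\,\F_p[t]=\F_Q$. The kernel lies in a power of $S_m$, which has no element of order $p$, so the kernel is trivial. Let $y_{uv}(b)$ be the unique element of $U_{uv}$ above $I+bE_{uv}$.

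These elements satisfy the relations of Fact~\ref{fact:steinberg}. The first two are immediate. For the third, $U_{uw}$ commutes with $U_{uv}$ and $U_{vw}$ by (R2), and contains the commutators of their generators by (R3). So it contains $[y_{uv}(b),y_{vw}(b')]$, which must then equal $y_{uw}(bb')$. We obtain a homomorphism $h\mapsto(\pi_h,h)$ on $G$ that sends each $e_{ij}(a)$ to $x_{ij}(a)$. Put $\theta(g)=\pi_g(1)$. The product rule gives $\theta(gh)=\theta(g)\pi_h(g)$, that is, $(\pi_h,h)=h^\theta$.
\end{proof}

\subsection{Cosystolic Expansion on Four Colors}
We now restrict attention to the four vertices $v_i=g_{20i}$, for $i\in[4]$. A short root crosses at most one of their colors. Hence the roots in any one relation among short roots cross at most two of them.

\begin{claim}\label{claim:translate}
Let $\Omega$ be $G$ or a coset of some $K_c$. In the latter case, consider only roots that avoid $c$ and sets $S$ that contain $c$.
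\begin{enumerate}
\item Let $S\neq\emptyset$. If $e^\theta$ and $e^{\theta'}$ are within $\xi$ for all $c'\notin S$ and $e\in H_{c'}$, then $\theta'\theta^{-1}$ is $\poly(N)\xi$-close to a function of $g_S$.
\item Suppose we are given $\theta_i\colon\Omega\to S_m$ for three indices $i\in[4]$, and each $\theta_i\theta_j^{-1}$ is $\xi$-close to a function of $(v_i,v_j)$. Then there is an $O(\xi)$-system $x$ on the short roots such that $x_\alpha(a)$ is within $2\xi$ of $e_\alpha(a)^{\theta_i}$ whenever the root $\alpha$ avoids $20i$.
\end{enumerate}
\end{claim}
\begin{proof}
The distance between $h^\theta$ and $h^{\theta'}$ is the probability that $\theta'\theta^{-1}$ takes different values at $g$ and $gh$. So the first item is Lemma~\ref{lem:invariant}. For the second, set $x_\alpha(a)=e_\alpha(a)^{\theta_i}$ for any of the three $i$ such that $\alpha$ avoids $20i$. Two such choices are within $2\xi$ of each other. In each relation a single $i$ is available for all the roots, and $h\mapsto h^{\theta_i}$ is a homomorphism.
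\end{proof}

A \emph{cochain} is a family of functions $\phi_{ij}\colon G\to S_m$, for $i,j\in[4]$, such that $\phi_{ij}$ depends only on $(v_i,v_j)$, $\phi_{ji}=\phi_{ij}^{-1}$ and $\phi_{ii}=\id$. Let $B_{ijk}$ be the event $\phi_{ij}\phi_{jk}\phi_{ki}\neq\id$, which does not depend on the order of the indices. Put
\[
\incons(\phi)=\sum_{i<j<k}\Pr[B_{ijk}],\qquad \dist(\phi,\psi)=\sum_{i<j}\Pr[\phi_{ij}\neq\psi_{ij}].
\]
Below, $i,j,k,l$ is any ordering of $[4]$.

\begin{lemma}\label{lem:local}
There is $1\leq C_0\leq\poly(N)$ such that the following hold for every cochain.
\begin{enumerate}
\item Given a vertex $v_i$, one can change the cochain on the edges at $v_i$ so that
\[
\Pr[B_{ijk}\mid v_i]+\Pr[B_{ijl}\mid v_i]+\Pr[B_{ikl}\mid v_i]\leq C_0\Pr[B_{jkl}\mid v_i].
\]
\item Given an edge $(v_i,v_j)$, one can change the cochain on this edge so that
\[
\Pr[B_{ijk}\mid v_i,v_j]+\Pr[B_{ijl}\mid v_i,v_j]\leq3\Pr[B_{ikl}\cup B_{jkl}\mid v_i,v_j]+2\lambda.
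\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, say $i=4$. Let $\Omega$ be the coset $v_4$ and let $\beta=\Pr[B_{123}\mid v_4]$. Put $\theta_j=\phi_{j1}$ for $j\leq3$, so that $\theta_j\theta_k^{-1}=\phi_{jk}$ outside $B_{123}$. The second item of Claim~\ref{claim:translate} gives an $O(\beta)$-system, and Lemma~\ref{lem:link} gives a $\theta$ that explains it up to $\poly(N)\beta$. By the first item of the claim, $\theta\theta_j^{-1}$ is $\poly(N)\beta$-close on $\Omega$ to a function of $v_j$. Take this function as the new $\phi_{4j}$. Outside a $\poly(N)\beta$ fraction of $\Omega$ we have $\phi_{4j}\phi_{jk}\phi_{k4}=\theta\theta_j^{-1}\cdot\theta_j\theta_k^{-1}\cdot\theta_k\theta^{-1}=\id$.

For the second item, condition on the edge and let $\beta$ be the probability of $B_{ikl}\cup B_{jkl}$. Outside this event, $\pi=\phi_{ik}\phi_{kj}$ equals $\pi'=\phi_{il}\phi_{lj}$. Here $\pi$ is a function of $v_k$ and $\pi'$ is a function of $v_l$. Lemma~\ref{lem:spectral} and Cauchy--Schwarz give
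\[
1-\beta\leq\sum_{\sigma\in S_m}\Pr[\pi=\pi'=\sigma]\leq\sum_{\sigma\in S_m}\Pr[\pi=\sigma]\Pr[\pi'=\sigma]+\lambda.
\]
So some $\sigma$ has $\Pr[\pi\neq\sigma]\leq\beta+\lambda$, and then $\Pr[\pi'\neq\sigma]\leq2\beta+\lambda$. Set $\phi_{ij}=\sigma$ on the edge.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $\kappa=1/200$ and $\tau=\kappa/C_0$. If $\lambda\leq\tau/10$ and $\incons(\phi)\leq\tau$, then there is a cochain $\psi$ with $\incons(\psi)=0$ and $\dist(\phi,\psi)\leq\incons(\phi)/\kappa$.
\end{lemma}
\begin{proof}
Choose $\psi$ to minimize $\incons(\psi)+\kappa\cdot\dist(\phi,\psi)$. Comparing with $\phi$ gives the bound on the distance, and also $\beta:=\incons(\psi)\leq\tau$. Let the events $B_{ijk}$ refer to $\psi$. Neither change in Lemma~\ref{lem:local} can lower the objective, so at every vertex and every edge,
\begin{align}
\Pr[B_{ikl}\mid v_i]&\leq C_0\Pr[B_{jkl}\mid v_i]+3\kappa,\label{eq:vertex}\\
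\Pr[B_{ijl}\mid v_i,v_j]&\leq3\Pr[B_{ikl}\cup B_{jkl}\mid v_i,v_j]+2\lambda+\kappa.\label{eq:edge}
\end{align}
Call $g$ \emph{typical} if $\Pr[B_S\mid v_T]\leq\Pr[B_S\mid v_{S\cap T}]+\tau$ for all $S,T\subseteq[4]$ with $|S|=3$. By~\eqref{eq:sample} and Chebyshev's inequality, at most a $16\lambda^2\beta/\tau^2\leq0.16\beta$ fraction of the $g$ are atypical. At a typical $g$, for every ordering of the indices, we get in turn
\begin{align*}
\Pr[B_{jkl}\mid v_i]&\leq\beta+\tau\leq2\tau&&\text{by typicality},\\
\Pr[B_{ikl}\mid v_i,v_j]&\leq5\kappa+\tau\leq6\kappa&&\text{by~\eqref{eq:vertex} and typicality},\\
\Pr[B_{ijl}\mid v_i,v_j,v_k]&\leq37\kappa+2\lambda+\tau\leq1/5&&\text{by~\eqref{eq:edge} and typicality}.
\end{align*}
Thus the triangle $(v_i,v_j,v_k)$ lies in a tetrahedron in which none of $B_{ijl},B_{ikl},B_{jkl}$ occurs. In that tetrahedron $\psi_{ij}\psi_{jk}\psi_{ki}=(\psi_{il}\psi_{lj})(\psi_{jl}\psi_{lk})(\psi_{kl}\psi_{li})=\id$. So no event $B_{ijk}$ occurs at a typical $g$. Therefore $\beta\leq4\cdot0.16\beta$, and $\beta=0$.
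\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $x$ be the given system. For $i\in[4]$, Lemma~\ref{lem:link} gives $\theta_i\colon G\to S_m$ that explains, up to $\poly(N)\xi$, the part of $x$ on roots avoiding $20i$. By the first item of Claim~\ref{claim:translate}, there is a cochain $\phi$ with each $\phi_{ij}$ being $\poly(N)\xi$-close to $\theta_i\theta_j^{-1}$. In particular $\incons(\phi)\leq\poly(N)\xi$. If $C$ is large enough, Lemma~\ref{lem:correct} gives a cochain $\psi$ with $\incons(\psi)=0$ at distance $\poly(N)\xi$ from $\phi$.

Put $\theta_i'=\psi_{i1}\theta_1$. This function is $\poly(N)\xi$-close to $\theta_i$, and $\theta_i'(\theta_j')^{-1}=\psi_{ij}$ everywhere. The second item of Claim~\ref{claim:translate}, applied to $\theta_1',\theta_2',\theta_3'$, gives a $0$-system whose lifts are within $\poly(N)\xi$ of those of $x$. Lemma~\ref{lem:exact} provides a $\theta$ that explains this system exactly, and hence explains $x$ up to $\poly(N)\xi$.\qed

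\section{Soundness of the Direct Product Tester}\label{sec:sound}
Fix $\delta,\eps,\gamma\in(0,1)$. Put $\eta=\delta^3/10^5$ and $M=\lceil1/\eta\rceil$, and for $0\leq\ell\leq2M$ define the thresholds
\[
\eta_\ell=3\eta-\frac{\ell\eta}{2M},\qquad\rho_\ell=4^{-\ell}\eps\eta,\qquad\text{and put}\qquad\eps_0=\rho_{2M}/5.
\]
Take $k_0$ and then $d$ sufficiently large in terms of these, and let $\xi=\exp(-d^{0.1})$. Take a prime $p>M$ for which Lemma~\ref{lem:spectral} holds with $\lambda=\min(\xi,\gamma)$, and let $X$ be the complex of Section~\ref{sec:complex} for any power $Q$ of $p$. Note that $\poly(N)\xi$ tends to $0$ as $d$ grows. Let $k_0\leq k\leq d^{1/3}$, and let $F$ pass the tester with probability at least $\delta$.

We view a labeling of a top face as a string in $\{0,1\}^d$, indexed by the odd colors. In this way one string labels all top faces at once. For a string $f$, define
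\[
\agr_D(f)=\Pr_{A\subseteq D,\ |A|=k}\big[\dist(F[A],f|_A)\leq\eps_0\big].
\]
Changing $D$ and $f$ in a single color changes $\agr_D(f)$ by at most $k/d$.

\subsection{Local Functions}
\begin{lemma}\label{lem:witness}
There is a set $\cZ$ with $\Pr[z\in\cZ]\geq\delta/2$, and for each $z\in\cZ$ a function $h_z\colon\bigcup_cV_c(z)\to\{0,1\}$, such that $\Pr[\agr_D(h_z|_D)\geq3\eta\mid z]\geq1-\xi$.
\end{lemma}
\begin{proof}
Run the tester with $D=D(g)$, and let $\cZ$ be the set of $z$ conditioned on which it accepts with probability at least $\delta/2$. Then $\Pr[z\in\cZ]\geq\delta/2$. Fix $z\in\cZ$ and let $V=\bigcup_cV_c(z)$. Define $\Phi$ on $V^k$ by $F$ on tuples with distinct colors, and by the zero string on all other tuples.

The experiment of Lemma~\ref{lem:dense}, conditioned on all sampled colors being distinct, is the tester conditioned on $z$ and on $A\cap A'=I$. Each of the two conditionings discards probability $O(k^2/d)=O(d^{-1/3})$. So the lemma applies with parameters $\delta/3$ and $\eps_0$, and gives $h_z$ with
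\[
\E[\agr_D(h_z|_D)\mid z]\geq\delta^3/5400-O(d^{-1/3})\geq4\eta.
\]
By Fact~\ref{fact:mcd}, the agreement is below $3\eta$ with probability at most $\exp(-2\eta^2d/k^2)\leq\xi$.
\end{proof}

\subsection{Setting up the Lists}
\begin{lemma}\label{lem:lists}
There are $1\leq m<M$, a number $\rho\in[\rho_{2M},\eps\eta/16]$, a set of \emph{good} top faces of measure at least $1-2\xi$, and a list of strings $f_D^1,\ldots,f_D^m$ for each good $D$, such that:
\begin{enumerate}
\item The strings $f_D^i$ have $\agr_D(f_D^i)\geq2\eta$, and are pairwise at distance at least $4\rho$.
\item If $\agr_D(f)\geq3\eta$, or if $f$ is in the list of a good face nearby $D$, then $\dist(f,f_D^i)<\rho$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_\ell(D)$ be the largest number of strings that all have $\agr_D\geq\eta_\ell$ and are pairwise at distance at least $\rho_\ell$. This is nondecreasing in $\ell$.

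First, $P_\ell(D)<M$. Indeed, two strings at distance at least $5\eps_0$ are within $2\eps_0$ on a random $A$ with probability $O(1/(\eps_0^2k))$, by Chebyshev's inequality. So $M$ such strings would give $M$ events of probability at least $2\eta$ with pairwise intersections this small. That would force $1\geq2\eta M-O(M^2/(\eps_0^2k))$, which is false for large $k$.

Second, moving to a nearby face changes the agreement of a string by at most $d^{0.6}k/d\leq d^{-1/15}\leq\eta/(2M)$. Hence
\begin{equation}\label{eq:slip}
\agr_{D'}(f)\geq\eta_\ell\ \Longrightarrow\ \agr_D(f)\geq\eta_{\ell+1},\qquad\text{and so}\qquad P_{\ell+1}(D)\geq P_\ell(D'),
\end{equation}
for nearby $D$ and $D'$.

Let $m_\ell$ be the largest integer with $\Pr[P_\ell(D)\geq m_\ell]\geq\xi$. Lemma~\ref{lem:witness} gives $m_0\geq1$, so $1\leq m_0\leq\cdots\leq m_{2M}<M$. Choose $\ell$ with $m_\ell=m_{\ell+2}$, and call this value $m$. By~\eqref{eq:slip}, no face with $P_\ell\geq m$ is nearby a face with $P_{\ell+1}<m$. Lemma~\ref{lem:conc} therefore gives $\Pr[P_{\ell+1}<m]<\xi$. Also $\Pr[P_{\ell+2}>m]<\xi$ by the definition of $m_{\ell+2}$.

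Call $D$ good if $P_{\ell+1}(D)=P_{\ell+2}(D)=m$. Let its list be a family attaining $P_{\ell+1}(D)$, and put $\rho=\rho_{\ell+2}$. The first item is clear. Any $f$ as in the second item has $\agr_D(f)\geq\eta_{\ell+2}$, by~\eqref{eq:slip}. If it were at distance at least $\rho$ from the whole list, we would have $P_{\ell+2}(D)>m$.
\end{proof}

\subsection{Ordering the Lists}
\begin{lemma}\label{lem:order}
The lists can be reordered so that the following holds for every $e=e_\alpha(a)$ with $\alpha$ short. With probability at least $1-\poly(N)\xi$, the faces $D(g)$ and $D(ge)$ are good and $\dist(f^i_{D(g)},f^i_{D(ge)})<\rho$ for all $i\in[m]$.
\end{lemma}
\begin{proof}
For nearby good faces $D,D'$, Lemma~\ref{lem:lists} gives a unique $\pi=\pi(D,D')\in S_m$ with $\dist(f_D^{\pi(i)},f_{D'}^i)<\rho$ for all $i$. If three good faces are pairwise nearby, then
\begin{equation}\label{eq:flat}
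\pi(D,D')\,\pi(D',D'')=\pi(D,D''),
\end{equation}
since otherwise two strings in the list of $D$ would be at distance less than $3\rho$.

Multiplying $g$ by $e$ changes only the vertices whose colors $\alpha$ crosses. Lift $e$ by the function $g\mapsto\pi(D(g),D(ge))$, using the identity when one of the two faces is not good. A relation among short roots traces a closed walk from $g$ of length at most $5$. The top faces on this walk are uniformly distributed, and any two of them differ in at most $40$ colors. If they are all good, then the relation holds at $g$ by~\eqref{eq:flat}. So the lifts form a $10\xi$-system, and Theorem~\ref{thm:stab} gives a $\theta$ that explains it up to $\poly(N)\xi$.

If $c$ is even and $e\in H_c$, then $D(ge)=D(g)$ and the lift of $e$ is given by the identity permutation. Thus $\theta(ge)=\theta(g)$ except with probability $\poly(N)\xi$. By Lemma~\ref{lem:invariant} we may assume that $\theta$ is a function of $D$. Now move the string $f_D^{\theta(D)^{-1}(i)}$ to position $i$. Whenever $\pi(D,D')=\theta(D)^{-1}\theta(D')$, the matching between the reordered lists is the identity.
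\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The first and third items follow from Lemma~\ref{lem:spectral} and the counts in Section~\ref{sec:complex}, by letting $Q$ grow with $p$ fixed. For the second item, order the lists as in Lemma~\ref{lem:order}, and give arbitrary lists to the faces that are not good.

\paragraph{Each local function follows one position:} suppose that $z=z(g)\in\cZ$, that $D=D(g)$ is good, and that $\agr_D(h_z|_D)\geq3\eta$. Let $\iota(g)$ be the unique $i$ with $\dist(h_z|_D,f_D^i)<\rho$. In all other cases put $\iota(g)=\bot$. Then $\Pr[z\in\cZ,\ \iota=\bot]\leq3\xi$.

If $c$ is odd and $e\in H_c$, then $z(ge)=z(g)$, and the restrictions of $h_z$ to $D(g)$ and $D(ge)$ differ in at most one color. Suppose that neither $\iota(g)$ nor $\iota(ge)$ is $\bot$ and that the event of Lemma~\ref{lem:order} holds. Then the strings in positions $\iota(g)$ and $\iota(ge)$ of the list of $D(g)$ are at distance less than $3\rho+1/d\leq4\rho$, so $\iota(g)=\iota(ge)$. By Lemma~\ref{lem:invariant}, $\iota$ is $\poly(N)\xi$-close to a function of $z$. Take the most likely value $i\in[m]$ of that function on $\cZ$. Let $\cZ'\subseteq\cZ$ be the set on which it is attained, and write $f_D=f_D^i$. Then $q:=\Pr[z\in\cZ']\geq\delta/(3M)$, and
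\begin{equation}\label{eq:follow}
\E\big[1_{\cZ'}(z)\,\dist(h_z|_D,f_D)\big]\leq q\rho+\poly(N)\xi.
\end{equation}

\paragraph{The majority vote:} for an odd color $c$ put $b_c=\E[f_D(c)\mid g_c]$ and $b_c'=\E[f_D(c)\mid g_c,z]$. By~\eqref{eq:sample}, $\|b_c-b_c'\|_2\leq\lambda$. Define $f\colon X(1)\to\{0,1\}$ by letting $f(g_c)$ be a bit nearest to $b_c$, and put $w_c=\min(b_c,1-b_c)$. Then $\Pr[f(g_c)\neq f_D(c)]=\E[w_c]$. For $z\in\cZ'$, the bit $h_z(g_c)$ is determined by $(g_c,z)$, so
\[
w_c\leq|h_z(g_c)-b_c|\leq\Pr[h_z(g_c)\neq f_D(c)\mid g_c,z]+|b_c-b_c'|.
\]
Since $w_c$ depends only on $g_c$, Lemma~\ref{lem:spectral} gives $\E[1_{\cZ'}w_c]\geq q\E[w_c]-\lambda$. Combining the last two bounds, averaging over $c$ and using~\eqref{eq:follow}, we get
\[
\E_D\big[\dist(f|_D,f_D)\big]\leq\rho+\frac{\poly(N)\xi+2\lambda}{q}\leq2\rho.
\]

Finally, sample $D$ and then a $k$-set $A\subseteq D$. By Markov's inequality, $\dist(f|_A,f_D|_A)>\eps/2$ with probability at most $4\rho/\eps\leq\eta/4$. By Lemma~\ref{lem:lists}, $\dist(F[A],f_D|_A)\leq\eps_0\leq\eps/2$ with probability at least $2\eta(1-2\xi)$. Therefore
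\[
\Pr_{A\sim\mu_k}\big[\dist(F[A],f|_A)\leq\eps\big]\geq2\eta(1-2\xi)-\eta/4\geq\eta=\delta^3/10^5,
\]
as required.\qed

\end{document}
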